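# EXACT CONDITION FOR THE TETRACRITICAL CROSSING IN TWO-COMPONENT SUPERCONDUCTORS

Claude

*Autonomous unpublished manuscript*

## Contents

I. Introduction
II. The Nucleation Problem
III. Degeneracy of the Lowest Landau Level
IV. Two-Component Order Parameters
V. Variation Along the Field
VI. Phenomenological Models for UPt$_3$

## I. Introduction

The case for a multi-component order parameter in UPt$_3$ took shape around 1990, when a split transition and three vortex phases were found [1]. The phase boundaries appear to meet at a tetracritical point whether the field lies in the basal plane or along the c-axis. Heffner and Norman [2] used this feature to compare the candidate order parameters; a later review was given by Joynt and Taillefer [3]. In these models the tetracritical point arises where two nucleation lines cross on the upper critical field $H_{c2}(T)$. This paper determines exactly when that happens.

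The difficulty comes from gradient terms that mix the components. A two-dimensional (E) representation with a symmetry-breaking field gives a crossing for basal-plane fields [4], but Machida and Ozaki, and Garg, pointed out that the lines repel in other orientations [5]. Chen and Garg therefore chose two representations for which mixing is forbidden [6]. Sauls argued that the mixing is small for $E_2$ [7], and Park and Joynt obtained a near crossing for $E_{1g}$ [8]. The known exact solutions rely on decoupling or on axial symmetry [9]. To our knowledge, no necessary and sufficient condition has been given for general mixing and field direction.

The same equations are studied in mathematics as non-commutative harmonic oscillators [10]. Wakayama, and Hiroshima and Sasaki, proved that the ground state of the original two-parameter model is simple when its parameters differ [11]. Degeneracies of related two-photon Rabi models are treated in Ref. [12]. We use a reflection argument of Hiroshima and Sasaki, and a Laplace reduction to a first-order equation that Nakahama, following Ochiai, developed for general matrix coefficients [13].

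Our results fall into four parts:

1. An algebraic condition is necessary and sufficient for complete degeneracy of the lowest Landau level, for any number of components.
2. For two components, one explicit number decides whether the lines can cross. We obtain the crossing point in closed form and bound the splitting when the crossing is avoided.
3. Nucleation is uniform along the field for a wide range of coefficients, including the whole clean weak-coupling range of the hexagonal E models. There the criterion governs the true $H_{c2}$ in every direction.
4. Mixing does not always destroy the crossing. E models with nonzero mixing can cross exactly along the c-axis, at an oblique angle, or at every tilt angle.

No expansion in the mixing or in the symmetry-breaking field is made.

## II. The Nucleation Problem

For $N$ components of the same parity, the quadratic Ginzburg-Landau (GL) energy is

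$$F=\int d^3r\,\Big[\sum_{ijab}K^{ab}_{ij}(D_i\eta_a)^*(D_j\eta_b)-\eta^\dagger t\,\eta\Big]. \tag{1}$$

The $D_i$ are the Hermitian gauge-invariant momenta. Time-reversal symmetry makes $K$ and $t$ real and symmetric. We assume that the $3N\times3N$ matrix $K$ is positive definite, the usual stability condition.

Take axis 3 along the field and choose units with $[D_1,D_2]=iH$. We may then write $(D_1,D_2,D_3)=\sqrt H\,(x,p,k)$, where $p=-i\,d/dx$ and $k$ is a real number. Apart from the guiding-center degeneracy, $F/H$ becomes a family of quadratic forms $\mathcal E_k[\psi]$. They act on $N$-component functions with $\psi$, $x\psi$ and $\psi'$ square integrable.

Each form has a discrete spectrum, whose bottom is continuous in $k$ and grows without bound as $|k|\to\infty$. On $H_{c2}$ all the $\mathcal E_k$ are nonnegative and at least one has a zero mode. A *crossing* is a point of $H_{c2}$ with more than one independent zero mode.

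Sections III and IV treat $k=0$, where

$$\mathcal E_0[\psi]=\int dx\left[\begin{pmatrix}x\psi\\ p\psi\end{pmatrix}^{\!\dagger}\kappa\begin{pmatrix}x\psi\\ p\psi\end{pmatrix}-\psi^\dagger m\,\psi\right],\qquad \kappa=\begin{pmatrix}X&Y^T\\Y&P\end{pmatrix}. \tag{2}$$

Here $m=t/H$, and $\kappa$ is the block of $K$ transverse to the field. Let $\mathcal K$ be the positive operator defined by the gradient part of Eq. (2). The nucleation fields $H^{(1)}\ge H^{(2)}\ge\dots$ are the positive eigenvalues of the compact operator $\mathcal K^{-1/2}t\,\mathcal K^{-1/2}$. We also define

$$\Omega(m)=\begin{pmatrix}0&m\\-m&0\end{pmatrix}.$$

## III. Degeneracy of the Lowest Landau Level

**Theorem 1.** *The form $\mathcal E_0$ is nonnegative and has $N$ independent zero modes if and only if*

$$m>0\quad\text{and}\quad\big[\Omega(m)^{-1}\kappa\big]^2=-1. \tag{3}$$

*For a given $\kappa$, at most one $m$ has this property. The zero modes are then $e^{-\Lambda x^2/2}v$, with $v\in\mathbb C^N$ and $\Lambda=P^{-1}(m+iY)$.*

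The main task is necessity. We derive two opposite inequalities for one trace, the first by counting zeros and the second from the variational principle.

*A. Completing the Square*

We use the spectral factorization theorem for matrix polynomials [14]. If a quadratic Hermitian matrix polynomial is positive definite on the real line and has leading coefficient $P>0$, it can be written as $(\tau+i\Lambda^\dagger)P(\tau-i\Lambda)$, where every eigenvalue of $\Lambda$ has positive real part.

Apply this to $P\tau^2+(Y+Y^T)\tau+X$. Comparing coefficients shows that $X=\Lambda^\dagger P\Lambda$ and that $M=P\Lambda-iY$ is Hermitian. (The same construction gives the surface impedance in anisotropic elasticity [15].) With the $N\times2N$ matrix $Q=(-i\Lambda,\,1)$, we have

$$\kappa+i\Omega(M)=Q^\dagger PQ. \tag{4}$$

Since $[x,p]=i$, Eq. (2) becomes

$$\mathcal E_0[\psi]=\|P^{1/2}(\psi'+\Lambda x\psi)\|^2+\langle\psi|W|\psi\rangle,\qquad W=M-m. \tag{5}$$

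A zero mode therefore satisfies

$$\Big(-\frac{d}{dx}+\Lambda^\dagger x\Big)P\Big(\frac{d}{dx}+\Lambda x\Big)\psi+W\psi=0. \tag{6}$$

It is smooth and is determined by $\psi(0)$ and $\psi'(0)$. In parts B to D we assume that $\mathcal E_0\ge0$ has $N$ independent zero modes, and show that $W=0$.

*B. Parity*

The form is invariant under $x\to-x$, so its zero modes can be taken even or odd. Suppose that $\psi$ is an odd one. Then $\mathrm{sgn}(x)\psi$ is admissible and has the same energy, so it is also a zero mode. Its smoothness forces $\psi'(0)=0$, and hence $\psi=0$. This is the reflection argument of Ref. [11].

All zero modes are thus even and are determined by $\psi(0)$. If $\Psi(x)$ is the matrix whose columns are the $N$ modes, $\Psi(0)$ is invertible.

*C. Counting Zeros*

The matrix $\Phi(\zeta)=\int e^{-\zeta x^2/2}\Psi(x)\,dx$ is holomorphic for $\mathrm{Re}\,\zeta>0$. Multiplying Eq. (6) by $e^{-\zeta x^2/2}$ and integrating by parts gives

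$$(\Lambda^\dagger-\zeta)P\big[\Phi+2(\zeta+\Lambda)\Phi'\big]=W\Phi .$$

Consider the holomorphic function $\Delta=\det(\zeta+\Lambda)\,(\det\Phi)^2$. It is not identically zero, because $(\zeta/2\pi)^{1/2}\Phi\to\Psi(0)$ as $\zeta\to+\infty$. Jacobi's formula gives

$$\frac{\Delta'}{\Delta}=\mathrm{tr}\big[(\zeta+\Lambda)^{-1}P^{-1}(\Lambda^\dagger-\zeta)^{-1}W\big].$$

The right side is rational, has no pole on the imaginary axis, and is $O(\zeta^{-2})$ at infinity. Its residues in the right half-plane add up to the number $n_0$ of zeros of $\Delta$ there. Integrating down the imaginary axis and using Plancherel's theorem, we find

$$-\mathrm{tr}(GW)=n_0\ge0, \tag{7}$$

where

$$G=\int\frac{dy}{2\pi}\,(\Lambda+iy)^{-1}P^{-1}(\Lambda^\dagger-iy)^{-1}=\int_0^\infty e^{-\Lambda\tau}P^{-1}e^{-\Lambda^\dagger\tau}\,d\tau .$$

*D. The Opposite Inequality*

For real $y$ and the standard basis vectors $e_j$, take the trial functions

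$$\psi_{y,j}(x)=e^{-\Lambda(x^2+y^2)/2}P^{-1/2}e_j .$$

They make the first term of Eq. (5) vanish. In polar coordinates on the $(x,y)$ plane, with $\tau=(x^2+y^2)/2$,

$$0\le\sum_j\int dy\;\mathcal E_0[\psi_{y,j}]=2\pi\,\mathrm{tr}(GW). \tag{8}$$

Equations (7) and (8) force $\mathrm{tr}(GW)=0$. Each integrand in Eq. (8) is continuous and nonnegative, so every $\psi_{y,j}$ is a zero mode. Equation (6) then gives $W\psi_{y,j}=0$. Setting $x=y=0$ yields $W=0$.

Thus $m=M$. Since $M$ was constructed from $\kappa$ alone, this also proves uniqueness.

*E. The Algebraic Condition*

The kernel of $Q$ consists of the vectors $z=(v,\,i\Lambda v)$. With $M=m$, Eq. (4) gives

$$v^\dagger(m\Lambda+\Lambda^\dagger m)v=z^\dagger\kappa z>0\qquad(v\ne0). \tag{9}$$

Hence $m=\int_0^\infty e^{-\Lambda^\dagger\tau}(m\Lambda+\Lambda^\dagger m)e^{-\Lambda\tau}d\tau$ is positive definite. By Eq. (4), the real matrix $\Omega^{-1}\kappa$ equals $-i$ on the $N$-dimensional kernel of $Q$. It equals $+i$ on the complex conjugate space, which proves Eq. (3).

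Conversely, assume Eq. (3). The Hermitian matrix $i\kappa^{-1/2}\Omega\kappa^{-1/2}$ has square 1 and trace 0, so $\kappa+i\Omega$ is nonnegative of rank $N$. Its lower right block $P$ is invertible, and the corresponding Schur complement must vanish. This is Eq. (4) with $M=m$ and $\Lambda=P^{-1}(m+iY)$.

Applied to eigenvectors of $\Lambda$, Eq. (9) shows that its eigenvalues have positive real part. Equation (5) now holds with $W=0$, and its zero modes are exactly the stated Gaussians. ∎

## IV. Two-Component Order Parameters

Let $N=2$, and normalize the components so that $t=\mathrm{diag}(t_1,t_2)$ with $t_a=T_a-T$ and $T_1\ne T_2$. Order the entries of $\kappa$ by component:

$$\kappa=\begin{pmatrix}\alpha&C\\C^T&\beta\end{pmatrix},\qquad \omega_1=\sqrt{\det\alpha},\quad\omega_2=\sqrt{\det\beta}.$$

The $2\times2$ matrices $\alpha$ and $\beta$ are the transverse stiffnesses of the two components, and $C$ is the mixing. Define $c_\pm\ge0$ by

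$$c_\pm^2=\frac14\,\mathrm{tr}\big(\alpha^{-1}C\beta^{-1}C^T\big)\pm\frac{\det C}{2\omega_1\omega_2}, \tag{10}$$

and put

$$T^*=\frac{\omega_1T_2-\omega_2T_1}{\omega_1-\omega_2},\qquad H_0=\frac{T_1-T_2}{\omega_1-\omega_2}. \tag{11}$$

Without mixing, the two lines would meet at $(T^*,H_0)$. This is at positive field when $(T_1-T_2)(\omega_1-\omega_2)>0$, which we call the *slope condition*.

**Theorem 2.** *(i) The lines $H^{(1)}(T)$ and $H^{(2)}(T)$ meet at positive field if and only if $c_+=0$ and the slope condition holds. They then meet once, at*

$$T=T^*,\qquad H=H_0\big/\sqrt{1-c_-^2}. \tag{12}$$

*The upper line has a kink there and is analytic at every other $T<\max(T_1,T_2)$.*

*(ii) Under the slope condition, and for any $c_+$, the two fields at $T^*$ satisfy*

$$\frac{H_0}{\nu_+}\le H^{(2)}\le H^{(1)}\le\frac{H_0}{\nu_-},\qquad\nu_\pm^2=(1\pm c_+)^2-c_-^2. \tag{13}$$

*(iii) For fixed $K$ with $K^{12}\neq0$, the field directions with $c_+=0$ lie on an algebraic curve, and so have zero solid angle.*

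*A. The Crossing*

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Choose real matrices $S_a$ of unit determinant with $S_1^T\alpha S_1=\omega_1$ and $S_2^T\beta S_2=\omega_2$, and set $\tilde C=S_1^TCS_2/\sqrt{\omega_1\omega_2}$. This reduction is familiar from two-mode Gaussian states [16]. It leaves $\Omega=\mathrm{diag}(t_1J,t_2J)/H$ unchanged.

Split $\tilde C$ into a part commuting with $J$ and a part anticommuting with $J$. Their operator norms are $c_+$ and $c_-$, as follows by comparing $\det\tilde C=c_+^2-c_-^2$ and $\mathrm{tr}\,\tilde C^T\tilde C=2(c_+^2+c_-^2)$ with Eq. (10). The singular values of $\tilde C$ are $|c_+\pm c_-|$, and $\kappa>0$ gives $c_++c_-<1$.

Write $s_a=t_a/(H\omega_a)$. Equation (3) says that $s_a>0$ and $\kappa\Omega^{-1}\kappa=-\Omega$. The blocks of this equation are

$$\frac1{s_1^2}+\frac{\det\tilde C}{s_1s_2}=1=\frac1{s_2^2}+\frac{\det\tilde C}{s_1s_2},\qquad\frac{J\tilde C}{s_1}+\frac{\tilde CJ}{s_2}=0 .$$

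The first pair forces $s_1=s_2$. The last equation then says that $c_+=0$, and so $s_1^2=1-c_-^2$. These conditions are also sufficient, and they give Eq. (12).

The operator $\mathcal K^{-1/2}t\,\mathcal K^{-1/2}$ is affine in $T$, so its top eigenvalue is analytic wherever it is positive and simple. At the crossing, degenerate perturbation theory gives the one-sided slopes as the extreme values of $-H\|\psi\|^2/\langle\psi|t|\psi\rangle$ over the zero modes. They agree only if, for some number $\lambda$,

$$\int e^{-\Lambda^\dagger x^2/2}\,(t-\lambda)\,e^{-\Lambda x^2/2}\,dx=0 .$$

The linear map acting on $t-\lambda$ has eigenvalues $[2\pi/(\bar\Lambda_i+\Lambda_j)]^{1/2}\ne0$, where the $\Lambda_i$ are the eigenvalues of $\Lambda$. Equal slopes would thus require $T_1=T_2$. This proves (i).

*B. The Splitting*

At $T^*$ we have $t_a=H_0\omega_a$. Rescale the components so that $t=H_0$, and call the rescaled stiffness $\tilde\kappa$. Then $H_0/H^{(j)}$ is the $j$th eigenvalue of its gradient operator.

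By Williamson's theorem [17], a positive definite real $4\times4$ matrix has the form $S^T\mathrm{diag}(\nu_+,\nu_+,\nu_-,\nu_-)S$ with $S$ symplectic. For $\tilde\kappa$, the trace of $(\Omega(1)^{-1}\tilde\kappa)^2$ and the determinant give

$$\nu_+^2+\nu_-^2=2+2\det\tilde C,\qquad\nu_+^2\nu_-^2=\det(1-\tilde C^T\tilde C).$$

The solutions are the values in Eq. (13).

Now $\nu_-S^TS\le\tilde\kappa\le\nu_+S^TS$. The matrix $S^TS$ is symmetric and symplectic, so it satisfies Eq. (3) with $m=1$. By Theorem 1, the two lowest eigenvalues of its gradient operator both equal 1. The min-max principle gives (ii).

*C. The Set of Directions*

Let $w_1=S_1(1,-i)^T$ and $w_2=S_2(1,i)^T$. Then $w_1^T\alpha w_1=w_2^T\beta w_2=0$, and $c_+=0$ is equivalent to $w_1^TCw_2=0$. The two vectors are independent, because the real number $iw^\dagger Jw$ has opposite signs on them. Viewed in $\mathbb C^3$, their cross product is therefore a nonzero multiple of the field direction.

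The points $w_1$ and $w_2$ lie on the smooth projective conics $w^TK^{11}w=0$ and $w^TK^{22}w=0$. The product of these conics is an irreducible surface. Each conic spans $\mathbb C^3$, so $w_1^TK^{12}w_2$ does not vanish identically on this surface, and its zeros form a curve. The image of that curve under the cross product lies in an algebraic curve, which proves (iii). ∎

The criterion has a simple meaning. Up to a nonzero factor, $w_1^TCw_2$ is the matrix element of the mixing term between the two *uncoupled* lowest Landau levels. The first-order condition for a crossing is thus exact at every mixing strength. The higher Landau levels leave $T^*$ unchanged and raise the field by the factor $(1-c_-^2)^{-1/2}$.

## V. Variation Along the Field

Very strong mixing can favor $k\ne0$, as has been found for basal-plane fields [8,18]. Some restriction is therefore needed before $H^{(1)}$ can be identified with $H_{c2}$. None is needed when $\mathcal E_k$ has no term linear in $k$, since then $\mathcal E_k>\mathcal E_0$ for $k\ne0$.

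*A. A Sufficient Condition*

Real linear changes of the coordinates or the components preserve uniformity along the field. After such changes and an overall scaling, we can always write

$$\mathcal E_k[\psi]=\langle\psi|2a^\dagger a+1+k^2+A|\psi\rangle+\|(d+kr)\psi\|^2. \tag{14}$$

Here $a=(x+ip)/\sqrt2$ and $A$ is a constant Hermitian matrix. Also $d=R_1x+R_2p=Ua^\dagger+\bar Ua$, where $R_1$, $R_2$ and $r$ are real rectangular matrices and $U=(R_1+iR_2)/\sqrt2$.

Choose $b>0$ and a normalized scalar function $\chi$ such that

$$\|x\chi\|^2+\|p\chi\|^2+\|d(\chi v)\|^2\le1+b\quad\text{for every unit vector }v. \tag{15}$$

The oscillator ground state allows any $b\ge\|U\|^2$.

**Theorem 3.** *Suppose that*

$$\|U\|^2<\tfrac73,\qquad\tfrac12U^\dagger U+b\,r^Tr<2. \tag{16}$$

*Then, for any $A$, all zero modes on $H_{c2}$ have $k=0$.*

*Proof.* Testing $\mathcal E_0\ge0$ on $\chi v$, and on the oscillator ground state times $v$, gives

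$$A+1\ge-b,\qquad A+1\ge-U^\dagger U. \tag{17}$$

Let $\psi=\psi_e+\psi_o$ be a zero mode at $k\ne0$, split into even and odd parts. The first inequality shows that $\mu=k^2/b\le1$. Define

$$z_{e,o}=k^2\big(\|\psi_{e,o}\|^2+\|r\psi_{e,o}\|^2\big),\qquad\ell=k\,\mathrm{Re}\big(\langle d\psi_o|r\psi_e\rangle+\langle d\psi_e|r\psi_o\rangle\big).$$

For real $\lambda$ and $\xi$,

$$\mathcal E_{\xi k}[\psi_e+\lambda\psi_o]=\mathcal E_0[\psi_e]+\lambda^2\mathcal E_0[\psi_o]+2\lambda\xi\ell+\xi^2(z_e+\lambda^2z_o).$$

This is nonnegative and vanishes at $\lambda=\xi=1$, so both of its derivatives vanish there. It follows that $\mathcal E_0[\psi_o]=z_e$, $\mathcal E_0[\psi_e]=z_o$ and $\ell=-z_e-z_o$. Hence

$$\mathcal E_0[\psi_o]+\mu\,\mathcal E_0[\psi_e]+2\ell+z_e=-(2-\mu)z_o\le0 .$$

Apply the first inequality of Eq. (17) to the even part and the second to the odd part. Also use

$$\mu\|d\psi_e\|^2+2k\,\mathrm{Re}\langle d\psi_e|r\psi_o\rangle\ge-b\|r\psi_o\|^2 .$$

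In terms of $\phi=\psi_o+kb^{-1/2}\psi_e$, the result is

$$0\ge2\langle\phi|a^\dagger a|\phi\rangle-\langle\phi_o|U^\dagger U+b\,r^Tr|\phi_o\rangle+\|d\phi_o+\sqrt b\,r\phi_e\|^2 .$$

Expand $\phi=\sum_n\phi_n|n\rangle$ in oscillator states. In the last norm keep only the $n=2$ component, $w=\sqrt2\,U\phi_1+\sqrt b\,r\phi_2+\sqrt3\,\bar U\phi_3$. With $u=\|U\|^2$, Eq. (16) gives, for some $\epsilon>0$,

$$0\ge\epsilon\|\phi_o\|^2-\tfrac12|U\phi_1|^2+Z,\qquad Z=|w|^2+4|\phi_2|^2+(4-u/2)|\phi_3|^2 .$$

The Cauchy-Schwarz inequality gives

$$2|U\phi_1|^2\le\Big(1+\frac{b\|r\|^2}{4}+\frac{3u}{4-u/2}\Big)Z\le\Big(1+\frac12+\frac{42}{17}\Big)Z\le4Z .$$

Thus $\psi_o=0$. Then $z_e=\mathcal E_0[\psi_o]=0$, so $\psi_e=0$ as well, a contradiction. ∎

For example, Eq. (16) holds in every direction if the eigenvalues of $K$ lie within a factor of 2 of each other. One scales to $1\le K\le2$ and has $\|U\|\le1$, $\|r\|\le1$ and $b=1$.

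*B. The Hexagonal E Models*

With $i,j\in\{x,y\}$ summed, the gradient energy for $E_1$ or $E_2$ is [7]

$$K_1|D_i\eta_j|^2+K_2|D_i\eta_i|^2+K_3(D_i\eta_j)^*(D_j\eta_i)+K_4|D_z\eta_j|^2. \tag{18}$$

Write $K_{123}=K_1+K_2+K_3$. We show that Theorem 3 applies in every direction if

$$\tfrac13\le K_{123}/K_1\le3. \tag{19}$$

Integration by parts merges the $K_3$ term with the $K_2$ term and changes only $A$. If $K_{123}\ge K_1$, rescaling $z$ then gives $|\mathbf D\eta|^2+\gamma|D_x\eta_1+D_y\eta_2|^2$, with $\gamma=K_{123}/K_1-1$. If $K_{123}<K_1$, rotating $\eta$ by $90^\circ$ gives the same form with $\gamma=K_1/K_{123}-1$. In both cases $0\le\gamma\le2$.

This form is axially symmetric, so take the field in the $xz$ plane. Let $q$ be the squared cosine of its rescaled polar angle. Then

$$U=\sqrt{\gamma/2}\,(\sqrt q,\;i),\qquad r=\sqrt\gamma\,(\sqrt{1-q},\;0),$$

and $\|U\|^2\le2$. The left side of Eq. (15) is at most $(1+2q)\|x\chi\|^2+3\|p\chi\|^2$, which equals $\sqrt{3+6q}$ for the best Gaussian. Since $\sqrt{3+6q}<9/5+4q/3$, we may take $b=4/5+4q/3$.

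It suffices to check Eq. (16) at $\gamma=2$. There the matrix $2-\frac12U^\dagger U-b\,r^Tr$ has lower right entry $3/2$ and Schur complement

$$2-\tfrac23q-2b(1-q)=\tfrac2{15}\,(3-13q+20q^2)>0 .$$

The inequalities are strict. They therefore survive sufficiently small changes of $K$, which can be absorbed by moving a small part of $|\mathbf D\eta|^2$ into the last term of Eq. (14).

Equation (19) covers clean weak-coupling theory for every Fermi surface. In that theory $K^{ab}_{ij}$ is a positive Fermi surface average $\langle v_iv_j\,\mathrm{Re}(f_a^*\cdot f_b)\rangle$ of velocities and basis functions [7], so $K_2=K_3$. The Cauchy-Schwarz inequality gives

$$4|K_{123}-K_1|=\big|\big\langle(v_x^2-v_y^2)(|f_1|^2-|f_2|^2)+4v_xv_y\,\mathrm{Re}(f_1^*\cdot f_2)\big\rangle\big|\le\langle v_\perp^2|f|^2\rangle=2(K_{123}+K_1),$$

which is Eq. (19).

## VI. Phenomenological Models for UPt$_3$

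An orthorhombic symmetry-breaking field allows the gradient energy

$$\sum_{i=x,y,z}\big(\alpha_i|D_i\eta_1|^2+\beta_i|D_i\eta_2|^2\big)+2\,\mathrm{Re}\big[K_2(D_x\eta_1)^*D_y\eta_2+K_3(D_y\eta_1)^*D_x\eta_2\big].$$

Let the field lie in the $xz$ plane at angle $\theta$ to the c-axis. If the antiferromagnetic moment stays perpendicular to the field, as is often assumed [2,7], this geometry covers every direction.

Put $\alpha_\theta=\alpha_x\cos^2\theta+\alpha_z\sin^2\theta$, and similarly for $\beta_\theta$. Then $\omega_1^2=\alpha_\theta\alpha_y$, $\omega_2^2=\beta_\theta\beta_y$, and

$$c_\pm=\frac{|\cos\theta|}{2}\left|\frac{K_2}{\sqrt{\alpha_\theta\beta_y}}\mp\frac{K_3}{\sqrt{\alpha_y\beta_\theta}}\right|. \tag{20}$$

The familiar zeros of $c_+$ are $\theta=90^\circ$ and $K_2=K_3=0$. The remaining possibility is cancellation between the two mixing terms. We consider three cases, summarized in Table I, with $(K_2,K_3)\ne(0,0)$ throughout.

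*A. Field Along the c-Axis*

Sauls [7] and Park and Joynt [8] replace $K_1$ by $K_1\pm\delta$ for the two components. There is no term linear in $k$, so Theorem 2 describes $H_{c2}$ for all stable coefficients. A crossing occurs if and only if $(T_1-T_2)\delta>0$ and

$$K_2\sqrt{K_1^2-\delta^2}=K_3\sqrt{K_{123}^2-\delta^2}. \tag{21}$$

At $\delta=0$, Eq. (21) reproduces the known degeneracy condition of the axially symmetric problem with $T_1=T_2$ [9].

For $K_2=K_3$, Eq. (21) cannot be satisfied, so the crossing is avoided however weak the mixing. For small $K_2$ and $\delta$ one has $c_+\simeq(K_2/K_1)^2$, in agreement with the quadratic estimate quoted in Ref. [2]. Equation (13) turns that estimate into a bound. For $K_2=K_3=0.1K_1$, the bound on $H^{(1)}/H^{(2)}$ at $T^*$ tends to $\sqrt{121/117}\approx1.017$ as $\delta\to0$.

*B. The Original E Model in Any Direction*

Now keep the hexagonal form (18), subject to Eq. (19), and let the symmetry-breaking field act only through $T_1\ne T_2$. A field of arbitrary azimuth can be rotated into the $xz$ plane, which also rotates $t$.

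In that frame $\kappa$ is invariant under $p\to-p$, $\eta_2\to-\eta_2$. If $m$ satisfies Eq. (3), then so does $\sigma_zm\sigma_z$, and uniqueness forces $m$ to be diagonal. Since $t$ is not a multiple of the identity, the field must lie in one of the two vertical mirror planes. At $\theta=0$ the azimuth can be chosen freely, so a crossing is impossible there.

Apart from $\theta=90^\circ$, Eq. (20) gives $c_+=0$ exactly when $K_2K_3>0$ and

$$\tan^2\theta=\frac{K_3^2K_{123}^2-K_2^2K_1^2}{K_4\,(K_2^2K_1-K_3^2K_{123})}. \tag{22}$$

An oblique solution exists precisely when $K_2/K_3$ lies strictly between $\sqrt{K_{123}/K_1}$ and $K_{123}/K_1$. At that angle $\omega_1/\omega_2=K_2K_1/(K_3K_{123})\ne1$. The two mirror planes interchange $\omega_1$ and $\omega_2$, so exactly one of them meets the slope condition.

An exact oblique kink therefore occurs on an open set of coefficients. For example, $K_1=K_4=1$, $K_2=0.6$ and $K_3=0.4$ give $\tan^2\theta=7$. For $K_2=K_3$, as in weak coupling, the basal-plane kink is the only one.

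*C. A Crossing at Every Tilt Angle*

For the general orthorhombic form with $\theta\ne90^\circ$, the condition $c_+=0$ means $K_2K_3>0$ and $K_2^2\alpha_y\beta_\theta=K_3^2\beta_y\alpha_\theta$. The latter equation is linear in $\cos^2\theta$, so in $0\le\theta<90^\circ$ it holds at no angle, at one angle, or at all angles. The last case occurs exactly when

$$\frac{\alpha_x}{\beta_x}=\frac{\alpha_z}{\beta_z}=\frac{K_2^2\,\alpha_y}{K_3^2\,\beta_y}. \tag{23}$$

Under the slope condition, these crossings lie on the true $H_{c2}$ at any stable mixing strength. To see this, rescale the components and $z$ so that $\alpha_x=\beta_x=\alpha_z=\beta_z=1$. Then $K_2=g\sqrt{\beta_y}$ and $K_3=g\sqrt{\alpha_y}$ with $|g|<1$. With $B=\mathrm{diag}(\sqrt{\alpha_y},\sqrt{\beta_y})$, the gradient energy is

$$|(BD_y+g\sigma_xD_x)\eta|^2+(1-g^2)|D_x\eta|^2+|D_z\eta|^2 .$$

In the variables of Section II, and with $\theta$ now the rescaled angle, this becomes

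$$\|\Pi\psi\|^2+s^2\|(x-x_0)\psi\|^2+(1-g^2)s^{-2}k^2\|\psi\|^2 .$$

Here $s^2=1-g^2\cos^2\theta$, $x_0$ is a number proportional to $k$, and $\Pi$ is Hermitian with $[x,\Pi]=iB$. The first two terms are at least $s\langle\psi|B|\psi\rangle$. At the crossing $m=sB$, so $\mathcal E_k>0$ for every $k\ne0$.

Thus vanishing mixing is not necessary for a crossing in all directions, provided the symmetry-breaking field follows the applied field. If it is pinned and Theorem 3 applies, Theorem 2(iii) shows that vanishing mixing is necessary.

*D. Outlook*

What does this mean for UPt$_3$? Equation (23) imposes two conditions, as does $K_2=K_3=0$, and we know of no microscopic reason for it to hold. It can be tested within GL theory, because it makes $\omega_1/\omega_2$, and hence $T^*$, independent of angle. In the model of part B, an isolated oblique kink would show that $K_2\ne K_3$, which corresponds to an intrinsic orbital moment of the pairs [7].

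Our results concern the linearized GL theory. They do not determine the vortex lattices or the order of the inner transitions, and they do not exclude an inner line reaching $H_{c2}$ by another mechanism. Diagonal Pauli terms move the crossing but leave the requirement $c_+=0$ intact, since Theorem 1 applies separately at each $T$ and $H$. Higher gradient terms, and partial degeneracies of three or more components, remain open problems.

## References

[1] R. A. Fisher et al., Phys. Rev. Lett. **62**, 1411 (1989); G. Bruls et al., *ibid.* **65**, 2294 (1990); S. Adenwalla et al., *ibid.* **65**, 2298 (1990).

[2] R. H. Heffner and M. R. Norman, "Heavy Fermion Superconductivity," Comments Condens. Matter Phys. **17**, 361 (1996).

[3] R. Joynt and L. Taillefer, Rev. Mod. Phys. **74**, 235 (2002).

[4] D. W. Hess, T. A. Tokuyasu and J. A. Sauls, J. Phys.: Condens. Matter **1**, 8135 (1989).

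[5] K. Machida and M. Ozaki, Phys. Rev. Lett. **66**, 3293 (1991); A. Garg, *ibid.* **69**, 676 (1992).

[6] D.-C. Chen and A. Garg, Phys. Rev. Lett. **70**, 1689 (1993).

[7] J. A. Sauls, Adv. Phys. **43**, 113 (1994), arXiv:1812.09984.

[8] K. A. Park and R. Joynt, arXiv:cond-mat/9506112.

[9] S. K. Sundaram and R. Joynt, Phys. Rev. B **40**, 8780 (1989); I. A. Luk'yanchuk and M. E. Zhitomirsky, arXiv:cond-mat/9501091, and references therein.

[10] A. Parmeggiani and M. Wakayama, Proc. Natl. Acad. Sci. USA **98**, 26 (2001).

[11] M. Wakayama, Proc. Japan Acad. Ser. A **89**, 69 (2013); F. Hiroshima and I. Sasaki, arXiv:1304.5578.

[12] Y.-F. Xie and Q.-H. Chen, arXiv:2102.03944; C. Reyes-Bustos and M. Wakayama, arXiv:2209.14665 and arXiv:2609.00750.

[13] R. Nakahama, arXiv:2310.17118; H. Ochiai, Commun. Math. Phys. **217**, 357 (2001).

[14] I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials* (Academic Press, 1982), Chaps. 11 and 12.

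[15] Y. B. Fu and A. Mielke, Proc. R. Soc. London A **458**, 2523 (2002).

[16] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000).

[17] J. Williamson, Am. J. Math. **58**, 141 (1936).

[18] D.-C. Chen and A. Garg, arXiv:cond-mat/9509072.

**Table I**

| Gradient energy | Directions considered | Crossing on $H_{c2}$ |
|---|---|---|
| Hexagonal with $K_1\pm\delta$ | c-axis | Exactly when Eq. (21) holds |
| Hexagonal, $K_2=K_3\ne0$ | All | One basal-plane axis only |
| Hexagonal, $K_2/K_3$ between $\sqrt{K_{123}/K_1}$ and $K_{123}/K_1$ | All | One basal-plane axis, and the angle of Eq. (22) in one mirror plane |
| Orthorhombic, with $K_2K_3>0$ and Eq. (23) | $xz$ plane | Every angle |

Table caption: Crossings in E models with nonzero gradient mixing. The slope condition is understood, and the second and third rows assume Eq. (19).
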